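\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Vint}{{}^{\Vol}\!\!\int}
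\newcommand{\defi}[1]{\textbf{#1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\title{Explicit Iterated Vologodsky Integration for Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm for iterated Vologodsky integrals on any smooth curve over a $p$-adic field, for every prime $p$ and every reduction type. For integrals of bounded length, the running time is polynomial in $p$, the precision and the size of the input, the genus included. For curves of bounded genus, and for Mumford curves of any genus, it is polynomial in the length as well. This extends an algorithm of Kaya for single integrals on hyperelliptic curves at odd primes.
\end{abstract}

\maketitle
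\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $p$-adic curve of bad reduction carries two theories of iterated integration. The Berkovich--Coleman integral \cite{Col,CdS,Ber} is local and depends on a path. The Vologodsky integral \cite{Vol}, whose length one case was constructed by Colmez \cite{Cz}, depends only on the endpoints. It is the second one that enters $p$-adic heights and Chabauty's method at primes of bad reduction.

Using a theorem of Besser and Zerbes \cite{BZ} and extending \cite{KK}, Kaya \cite{Kay} compared the two theories for single integrals. He deduced an algorithm for single Vologodsky integrals on hyperelliptic curves with $p$ odd, without a bound on its running time. Katz and Litt \cite{KL} then extended the comparison to iterated integrals on a given semistable model. Bianchi, Kaya and M\"uller \cite[Section~3]{BKM} noted that no algorithm had been developed even for double Vologodsky integrals, and suggested combining \cite{KK,Kay} with \cite{KL}. The more recent algorithm of \cite{KMMP} treats abelian integrals on hyperelliptic Mumford curves. In good reduction there are algorithms for iterated integrals on hyperelliptic curves \cite{BBK,Bal}, and for single integrals on curves supplied with a suitable plane model \cite{BT,CK}.

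In this paper we remove the restrictions on the curve, the prime and the length, and we bound the running time. Let $K$ be a finite extension of $\Q_p$. A \defi{presentation} $(F,h)$ consists of an absolutely irreducible $F\in K[x,y]$ of total degree $d$, monic of degree $d$ in $y$, and a non-zero multiple $h\in K[x]$ of $\disc_yF$. It defines the smooth affine curve
\[X\colon\quad F(x,y)=0,\quad h(x)\neq0,\]
whose smooth completion $\bar X$ has genus $g$. The input consists of $(F,h)$, forms $\omega_1,\dots,\omega_n\in h^{-1}K[x,y]\,dx$, points $P,Q\in X(K)$, and a value $\Log p\in K$ fixing the branch of the logarithm. A general plane projection puts in this form any smooth geometrically connected curve with meromorphic forms regular at two given points. The coefficients are given in a number field, together with a prime at which the completion is $K$. Let $\fs$ be the bit size of the input, written densely. Let $r_p\leq g$ be the largest $p$-rank of the normalization of a component of a geometric semistable reduction of $\bar X$, and put
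\[\fn=(n+2g)^{\min(n,r_p)}.\]

\begin{thm}\label{main}
There is a deterministic algorithm which, given any prime $p$, the above input and an integer $N\geq1$, computes
\[\Vint_P^Q\omega_1\cdots\omega_n\quad\text{modulo }p^N\cO_K\]
in $(p\,\fs\,N\,\fn)^{O(1)}$ bit operations. The implied constant is absolute. In particular, the running time is polynomial in $p$, $\fs$ and $N$ in each of the following cases:
\begin{enumerate}
\item the length $n$ is bounded and the curve is arbitrary;
\item the length is arbitrary and $r_p$ is bounded, as it is for curves of bounded genus and for Mumford curves.
\end{enumerate}
\end{thm}

One cannot afford to pass to a field of semistable reduction. For example, consider $y^2=\prod_\ell((x-\ell)^\ell-p)$, where $\ell$ runs over the odd primes up to some bound less than $p$. The degree of such a field is divisible by $\prod\ell$, which is not polynomial in the genus. Our algorithm works in many small fields and never forms their compositum. It has the following steps.
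\begin{enumerate}
\item We show that the Vologodsky integrals are the unique solution of a Galois-equivariant system of equations. Each term involves the Berkovich--Coleman transport along a single edge of the skeleton (Theorem~\ref{comparison}). This is derived from \cite{KL}.
\item We find the skeleton from a tree in $\PP^1$, also when the cover $x\colon\bar X\to\PP^1$ is wild (Section~\ref{coverings}).
\item We compute the transport along an edge, and across a vertex, over a field of polynomial degree (Section~\ref{local}).
\end{enumerate}

Several ingredients adapt known ideas. Polynomials that locate the stable reduction of a cover of degree $p$ occur in \cite{LM,FY,Oss}, and we use the different and profile functions of \cite{CTT,Tem}. Section~\ref{good} is a quantitative case of Epp's elimination of wild ramification \cite{Epp}, based on Tate's estimate for the cyclotomic tower \cite{Tat}. Frobenius is lifted as in Kedlaya's algorithm \cite{Ked}. The use of a polynomial in Frobenius goes back to Coleman \cite{Col}, and that of Frobenius-invariant paths to Besser \cite{Bes}.

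\subsection{Limitations}
The algorithm has not been implemented, and we have not tried to make the exponent small. As in \cite{Ked}, the cost is polynomial in $p$ rather than $\log p$. We do not know whether the factor $\fn$ can be removed when both $n$ and $r_p$ are large. It arises from the products $\lambda$ of at most $n$ unit roots of Frobenius, and even our bound for the size of the output involves the valuations of the numbers $1-\lambda$.

\subsection{Outline}
Section 2 fixes conventions. Section 3 proves the comparison theorem, and Section 4 constructs the covering. Section 5 computes the local integrals. Section 6 assembles the algorithm and proves Theorem~\ref{main}.

\section{Preliminaries}

Let $v$ be the valuation of $\C_p$ with $v(p)=1$, and let $|\cdot|=p^{-v}$. For $r\in\Q$, the symbol $p^r$ denotes a choice of the corresponding root of a power of $p$. A tilde denotes reduction. We write $L^{\nr}$ for the maximal unramified extension of $L$.

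\subsection{Analytic Curves}
Analytic spaces are Berkovich spaces over $\C_p$. We refer to \cite{BPR} for semistable vertex sets, skeleta and the slope formula, and to \cite[Section~2]{CM} for wide open spaces.

We write $\zeta_{\alpha,r}\in\PP^{1,\an}$ for the Gauss valuation with $v(x-\alpha)=r$, and call $\zeta_{0,0}$ the Gauss point. A point $w\in\bar X^\an$ of type 2 has a valuation $v_w$, a residue curve $C_w$, and a local degree $d_w$ for the map $x$. The closed points of $C_w$ are the directions at $w$. An open disc is \defi{attached} at $w$ if it is a connected component of $\bar X^\an\setminus\{w\}$. All but finitely many directions are given by such discs. We put
\[\kappa(w)=v_w(dx/ds),\]
where $s$ is any function with $v_w(s)=0$ and $d\tilde s\neq0$. If $s$ identifies an attached disc with the open unit disc, and $dx$ has no zero or pole there, then $v(dx/ds)=\kappa(w)$ throughout that disc.

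\subsection{Computational Conventions}\label{conventions}
Exact data are algebraic numbers, and local fields are given as number fields with a prime above $p$. Rational numbers that serve as valuations are written in unary. A quantity is \defi{moderate} if it is bounded by a fixed polynomial in $p$ and in the size of the data of the statement at hand, \emph{not counting the precision}. An object is moderate if its size is. Thus a moderate rational number $\epsilon>0$ has $1/\epsilon$ moderate. The letter $C$ denotes a moderate quantity and may change from line to line. These bounds are fixed polynomials, so they can be built into the algorithm. ``Polynomial time'' means polynomial in $p$, the size and the precision.

We use three standard facts.
\begin{itemize}
\item[(F1)] The following take deterministic polynomial time: linear algebra over number fields and over polynomial rings in a bounded number of variables; factoring polynomials and decomposing $p$ in number fields \cite{Len}; and Puiseux expansions \cite{Chi}, hence Riemann--Roch spaces. In particular, we can compute with a bounded number of algebraic points at a time, and list such tuples up to Galois conjugacy.
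\item[(F2)] The valuation of a non-zero moderate algebraic number is a moderate rational number, by Liouville's inequality. Taking characteristic polynomials, we get $|v_w(f)|\leq C$ whenever the function $f\neq0$ and the point $x(w)$ are moderate.
\item[(F3)] Consider conditions $v(\ell_i(c)-b_i)\geq N_i$ on $c\in p^{-C}\cO_L^k$, where the linear form $\ell_i$ and the constant $b_i$ are defined over an extension $L_i$ of $L$. Expanding each condition in a $\Z_p$-basis of its own ring $\cO_{L_i}$ gives a system of linear congruences. It can be solved in polynomial time.
\end{itemize}

\section{$p$-adic Integration Theories}

Let $R=K\oplus I$ be a finite-dimensional graded algebra with $I=R_1\oplus\dots\oplus R_n$. We extend its scalars when needed. We use two examples: $I$ is the algebra of strictly upper triangular matrices of size $n+1$, or $R$ is a free algebra truncated above degree $n$. In both, the norm of an element is the largest absolute value of a coefficient.

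An $I$-valued $1$-form $\Omega$ defines the equation $dS=S\Omega$. If $\Omega$ is the matrix with $\omega_1,\dots,\omega_n$ just above the diagonal, then $\int\omega_1\cdots\omega_n$ is the upper right entry of its parallel transport, in either theory.

\subsection{Berkovich--Coleman Integration}
For a path $\gamma$ between $\C_p$-points $A,B$ of a smooth analytic curve there is a transport $T_\gamma(\Omega)\in1+I$; see \cite[Chapter~9]{Ber}. It depends only on the homotopy class of $\gamma$, and $T_{\gamma\gamma'}=T_\gamma T_{\gamma'}$. It is compatible with morphisms of curves, homomorphisms of algebras, and $\Gal(\bar K/K)$. For a constant $\rho\in I$ and an invertible function $f$, we have
\[T_\gamma(\rho\,df/f)=\exp\big(\rho\Log(f(B)/f(A))\big).\]
If $G$ is analytic with values in $1+I$ and $dG=G\Omega-\Omega'G$, then
\begin{equation}\label{gauge}
T_\gamma(\Omega)=G(A)^{-1}\,T_\gamma(\Omega')\,G(B).
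\end{equation}
On a simply connected space we write $T_\Omega(A,B)$.

\subsection{Vologodsky Integration}
For algebraic $\Omega$ on $X$, Vologodsky \cite{Vol} defines a transport $T^\Vol(A,B)\in1+I$. It is unchanged by shrinking $X$ or extending $K$.

A \defi{tropical $1$-form} on a finite graph is an antisymmetric function on oriented edges whose sum over the edges leaving any vertex is zero. Its combinatorial iterated integrals along a path $e_1\cdots e_m$ are the terms of $\exp\eta(e_1)\cdots\exp\eta(e_m)$. The theorem of Katz and Litt reads as follows.

\begin{thm}[{\cite[Sections~1.2, 3.2 and 13]{KL}}]\label{katzlitt}
Take a regular semistable model of $(\bar X,\bar X\setminus X)$ over a finite extension of $K$, and two rational points $A,B$ of $X$. There are paths $\gamma_i$ from $A$ to $B$ and scalars $c_i$ with $\sum c_i=1$ such that:
\begin{enumerate}
\item all combinatorial iterated integrals of length $1,\dots,n$ of tropical $1$-forms on the dual graph vanish on $\sum c_i\gamma_i$;
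\item $T^\Vol(A,B)=\sum c_iT_{\gamma_i}$.
\end{enumerate}
\end{thm}

\subsection{Comparison of the Integrals}
The paths $\gamma_i$ run through the whole graph, so their transports involve the fields of definition of all its edges. We need a formulation in which each term involves one edge.

Let $\cV$ be a Galois-stable semistable vertex set of $(\bar X,\bar X\setminus X)$. Let $\Gamma$ be its compact skeleton, with edge lengths $\ell(e)$ and retraction $\tau$. Assume that $\Gamma$ has at least one edge, and no loop edges or multiple edges. Let $\cR\subset X(\bar K)$ be a finite Galois-stable set of \defi{reference points} with $P\in\cR$ and $\tau(\cR)=\cV$. Let $n_A$ be the number of reference points above $\tau(A)$.

Write $A\sim B$ if $\tau(A)$ and $\tau(B)$ are joined by an edge $e$. In this case let $T_{AB}$ be the transport from $A$ to $B$ along $e$, and put $c_{AB}=(n_An_B\ell(e))^{-1}$. Note that $T_{AB}$ is defined over $K(A,B)$.

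\begin{thm}\label{comparison}
The system
\begin{equation}\label{harmonic}
V_P=1,\qquad\sum_{B\sim A}c_{AB}\log\big(V_AT_{AB}V_B^{-1}\big)=0\quad(A\in\cR)
\end{equation}
has exactly one solution with all $V_A\in1+I$, namely $V_A=T^\Vol(P,A)$.
\end{thm}

\begin{proof}
Write $V_{A,k}$ for the part of degree $k$, and $V_{A,<k}$ for the sum of the lower parts. In degree $k$ the system reads
\begin{equation}\label{laplace}
\sum_{B\sim A}c_{AB}(V_{A,k}-V_{B,k})=-\sum_{B\sim A}c_{AB}\big[\log(V_{A,<k}T_{AB}V_{B,<k}^{-1})\big]_k.
\end{equation}
The left side is the Laplacian of a connected graph on $\cR$ with positive rational weights. The right sides sum to zero because $T_{BA}=T_{AB}^{-1}$. By induction on $k$ there is a unique solution. This argument does not use Galois stability.

Apply it first to a subset of $\cR$ that contains $P$ and has exactly one point $A_w$ above each vertex $w$. Extend that solution to $\cR$ by $V_A=V_{A_w}T_\gamma$, where $\tau(A)=w$ and $\gamma$ joins $A_w$ to $A$ inside $\tau^{-1}(w)$. Then $V_AT_{AB}V_B^{-1}$ depends only on the oriented edge $e$. Write it as $\exp(\ell(e)\eta(e))$. The equations for the subset say that $\eta$ is an $I$-valued tropical $1$-form. Hence the extension solves \eqref{harmonic}.

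If $\gamma$ is a path from $P$ to $A$ that retracts to $e_1\cdots e_m$, then
\[T_\gamma=\exp(\ell(e_1)\eta(e_1))\cdots\exp(\ell(e_m)\eta(e_m))\,V_A.\]
Over a large enough field, there is a model as in Theorem~\ref{katzlitt} whose graph is obtained by cutting the edges of $\Gamma$ into pieces of one length $\ell_0$ and attaching trees. The function $\ell_0\eta$, extended by zero on the trees, is a tropical $1$-form on that graph. The product of exponentials above is the series of its combinatorial iterated integrals. By Theorem~\ref{katzlitt}, $T^\Vol(P,A)=\sum c_iT_{\gamma_i}=V_A$.
\end{proof}

\begin{rem}
For $n=1$, the system \eqref{harmonic} is the harmonicity condition of \cite{BZ}. Solving it in terms of a basis of cycles gives the comparison formula of \cite{Kay}.
\end{rem}

\section{Coverings of Curves}\label{coverings}

When $p\leq d$, the branch points of $x$ need not determine a skeleton of $\bar X$. We add to them the zeros of one further polynomial.

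\subsection{An Auxiliary Polynomial}
Put $g_0=(d-1)(d-2)/2$ and $l=d^3-g_0$. The monomials $x^iy^j$ with $j<d$ and $i+j\leq d^2$ are $l+1$ linearly independent functions $f_0,\dots,f_l$. Let $a_i\in\cO(X)$ be $(-1)^i$ times the Wronskian, with respect to $d/dx$, of the $f_j$ with $j\neq i$. It is non-zero. For $A\in X(\C_p)$, the function
\[u_A=\sum_ia_i(A)f_i\]
vanishes to order at least $l$ at $A$. If $u_A\neq0$, then
\begin{equation}\label{divisor}
\operatorname{div}(u_A)=lA+E-d^2x^*\infty,\qquad E\geq0,\quad\deg E=g_0.
\end{equation}
Write the characteristic polynomial of $u_A$ over $\C_p[x]$ as
\[\chi_A=\sum_{i\leq d^3,\ j\leq d}\chi_{ij}(A)\,(x-x(A))^i\,\su^j,\qquad\chi_{ij}\in\cO(X).\]
Let $\sum_kc_{ijk}(x)\su^k$ be the characteristic polynomial of $\chi_{ij}$ over $K[x,1/h]$. From now on we discard those $\chi_{ij}$ and $c_{ijk}$ that vanish identically.

Let $M\in K[x]$ be the product of $h$ and the numerators of the $c_{ijk}$, or any moderate non-zero multiple of this product. It is computed in polynomial time. If $M(x(A))\neq0$, then no $\chi_{ij}$ vanishes at $A$. Some $\chi_{i0}$ is present, because $u_A\neq0$ for general $A$. Hence $u_A\neq0$ whenever $M(x(A))\neq0$.

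For such $A$, let $\mu_A(r)$ be the number of roots of $\chi_A$ of maximal valuation, when $\C_p(x)$ carries the valuation $\zeta_{x(A),r}$. By the theory of Newton polygons, the function $\mu_A$ depends only on the numbers $v(\chi_{ij}(A))$.

\begin{lem}\label{profile}
Let $M(x(A))\neq0$. Suppose that $A$ lies in a disc $D\subset X^\an$, attached at $w$, which maps onto $\{v(x-x(A))>r\}$. Then
\[d_w=\mu_A(r),\qquad\kappa(w)=r+\int_r^\infty\Big(1-\frac1{\mu_A(r')}\Big)dr'.\]
\end{lem}

\begin{proof}
The valuations of the roots of $\chi_A$ are the numbers $v_{w'}(u_A)$, with multiplicities $d_{w'}$, where $w'$ runs over the fibre of $x$ through $w$. So the first formula follows if $v_w(u_A)>v_{w'}(u_A)$ for $w'\neq w$.

Choose a skeleton containing $w$ and $w'$. Let $\psi$ be the potential of a unit current from $w$ to $w'$, extended to $\bar X^\an$ by retraction. It is non-constant, maximal at $w$ and minimal at $w'$. The slope formula and Green's identity give
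\begin{equation}\label{green}
v_w(f)-v_{w'}(f)=\sum_B\ord_B(f)\,\psi(B)
\end{equation}
for every rational function $f\neq0$. Normalize $\psi$ so that its sum over $x^*\infty$ is zero. Taking $f=x-c$ shows that its sum over every fibre is zero. Some fibre contains a point where $\psi$ equals $\psi(w')$. Therefore $\psi(w')\geq-(d-1)\psi(w)$, and $\psi(w)>0$. Since $w'\notin D$, we have $\psi(A)=\psi(w)$. Now \eqref{divisor} and \eqref{green} give
\[v_w(u_A)-v_{w'}(u_A)\geq\big(l-(d-1)g_0\big)\psi(w)=d(d^2-g_0)\psi(w)>0.\]

Let $s$ identify $D$ with the open unit disc, with $s(A)=0$. On the segment from $w$ to $A$, the quantity $r'=v(x-x(A))$ is a piecewise affine function of $v(s)$. Its slope is the local degree. This equals $\mu_A(r')$, by the first formula applied to subdiscs of $D$. Finally, $r'-v(s)$ equals $r$ at $w$, and equals $v(\frac{dx}{ds}(A))=\kappa(w)$ near $A$. This gives the second formula.
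\end{proof}

\subsection{Semistable Coverings}

\begin{prop}\label{pieces}
\begin{enumerate}
\item If an open disc in $\mathbb A^{1,\an}$ contains no zero of $M$, then its preimage is a disjoint union of open discs.
\item For algebraic $\alpha$, one can compute in polynomial time a finite set $\Crit(\alpha)$ of moderate rational numbers with the following property. If a bounded open interval $J$ avoids $\Crit(\alpha)$, then the preimage of $\{v(x-\alpha)\in J\}$ is a disjoint union of open annuli.
\end{enumerate}
Here all radii have rational valuation.
\end{prop}

\begin{proof}
Let $U$ be a component of the preimage of a disc or annulus on which $h\neq0$. It is a wide open space, with $k$ ends say. Gluing a disc to each end gives a complete curve of genus $g(U)$. On the skeleton of an end $\varepsilon$, let $d_\varepsilon$ be the degree of $x$. Let $\beta_\varepsilon$ be the slope of $\kappa$ as a function of $r$, where $\zeta_{\alpha,r}$ is the image point. Computing the degree of the canonical bundle with the section $dx$ gives the Riemann--Hurwitz formula (cf.\ \cite[Section~4.5]{CTT})
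\begin{equation}\label{RH}
2-2g(U)-k=\sum_{\varepsilon\text{ outer}}d_\varepsilon\beta_\varepsilon-\sum_{\varepsilon\text{ inner}}d_\varepsilon\beta_\varepsilon.
\end{equation}

(1) Each $v(c_{ijk})$ is constant on the disc. So $v(\chi_{ij})$ takes finitely many values on $U$, and is constant because $U$ is connected. Hence $\mu_A$ is the same function for all $A\in U(\C_p)$. Lemma~\ref{profile} gives $\beta_\varepsilon=1/d_\varepsilon$. Then \eqref{RH} forces $k=1$ and $g(U)=0$, so $U$ is a disc.

(2) We build $\Crit(\alpha)$ in three stages. First include the numbers $v(\alpha-\beta)$, for the zeros $\beta\neq\alpha$ of $M$. On each remaining interval, the $v(c_{ijk})$ are affine functions of $r=v(x-\alpha)$. Let $\cL$ be the set of all the resulting affine functions
\[\big(v(c_{ijk})-v(c_{ijk'})\big)/(k'-k).\]

Second, include every $r$ at which two distinct members of $\cL$ agree. At each point of $U$, the number $v(\chi_{ij})$ is the value of exactly one member of $\cL$. By connectedness it is the same member throughout $U$.

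Third, consider the affine functions of $(r,r')$ given by
\[\lambda(r)+ir',\qquad\frac{\lambda(r)+ir'-\lambda'(r)-i'r'}{j}\qquad(\lambda,\lambda'\in\cL,\ \ 0\leq i,i'\leq d^3,\ \ 1\leq j\leq d).\]
Draw the lines on which two distinct such functions agree, and the line $r'=r$. Include the $r$-coordinates of all points where two of these lines cross. There are polynomially many, and they are moderate by (F2).

For $A\in U(\C_p)$ with $v(x(A)-\alpha)=r$, the number $\mu_A(r')$ is determined by the ordering of the displayed functions at $(r,r')$. Over $J$ the lines do not cross. So $\mu_A(r')$ is constant between consecutive lines, and equals $1$ above the last. By Lemma~\ref{profile}, $\kappa(w)$ is given by a single affine function of $r$, for all $w\in U$ above the points $\zeta_{\alpha,r}$. The outer degrees and the inner degrees both sum to the degree of $U$ over the annulus. Thus the right side of \eqref{RH} is zero. Since $k\geq2$, we get $k=2$ and $g(U)=0$, so $U$ is an annulus.
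\end{proof}

\begin{cor}\label{tree}
One can compute in polynomial time a Galois-stable set $\cV_0$ of moderate points of $\PP^{1,\an}$, and a set $\cR$ containing $P$ and $Q$, such that $\cV=x^{-1}(\cV_0)$ and $\cR$ satisfy the hypotheses of Theorem~\ref{comparison}. Each $A\in\cR$ lies above a disc of $\PP^{1,\an}\setminus\cV_0$ whose preimage is a disjoint union of discs in $X^\an$.
\end{cor}

\begin{proof}
Arrange that $M$ vanishes at $x(P)$ and $x(Q)$. Take the points $\zeta_{\alpha,r}$ with $M(\alpha)=0$ and $r\in\Crit(\alpha)\cup\{0,1\}$. They form a semistable vertex set of $\PP^1$ marked at $\infty$ and at the zeros of $M$. Add the midpoints of its edges, which rules out multiple edges in $\Gamma$.

Proposition~\ref{pieces} covers the annuli and the unmarked discs of the complement. For a marked disc, a small subdisc around the marked point has a union of discs as preimage. By Proposition~\ref{pieces}(2) the same then holds for the whole disc, with one marked point in each component.

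For each vertex $\zeta_{\alpha,r}$, choose a moderate $a$ with $v(a-\alpha)=r$ and $v(a-\beta)\leq r$ for all zeros $\beta$ of $M$. Let $\cR$ consist of $P$, $Q$ and the conjugates of the points in the fibres $x^{-1}(a)$.
\end{proof}

\section{Computing Berkovich--Coleman Integrals}\label{local}

We first reduce a connection on a basic wide open space to a normal form. This suffices for discs and annuli. We then find good coordinates at a vertex and use Frobenius.

\subsection{Standard Domains}
Fix a presentation over a field $L$. We allow moderate affine changes of the coordinate $x$. Let $q\in\cO_L[x]$ be monic with separable reduction, and let $\lambda\geq0$ and $\epsilon>0$ be rational. Put
\[Z_\theta=\{v(x)\geq-\theta,\ v(q(x))\leq\lambda+\theta\}.\]
We call these data \defi{standard} if:
\begin{itemize}
\item $h$ has no zero on $Z_{2\epsilon}$;
\item the preimage of each residue disc in $\{v(x)\geq0,\ v(q)=0\}$ is a disjoint union of discs;
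\item the preimages of $\{-2\epsilon<v(x)<0\}$ and of $\{0<v(x-\alpha)<\lambda+2\epsilon\}$, for $q(\alpha)=0$, are disjoint unions of annuli.
\end{itemize}
A point $w$ above the Gauss point, with the discs and annuli adjacent to it, then forms a basic wide open space $W$. Put $Y_\theta=W\cap x^{-1}(Z_\theta)$. Let $|\cdot|_\theta$ be the supremum norm on $Y_\theta$, and put $|\omega|_\theta=|\omega/dx|_\theta$. Let $\cF_m$ be the $L$-span of the monomials
\[x^iy^j/q^m,\qquad 0\leq i\leq m(1+\deg q),\quad 0\leq j<d.\]

\begin{lem}\label{estimates}
There is a norm on $H=H^1_{\mathrm{dR}}(W)$ such that the following hold for moderate $0<\theta<\theta'\leq\epsilon$, and for any function $G$ and form $\omega$ on $Y_{\theta'}$.
\begin{enumerate}
\item There is $G^{(m)}\in\cF_m\otimes\C_p$, with coefficients at most $p^C|G|_{\theta'}$, such that
\[|G-G^{(m)}|_\theta\leq p^{C-m(\theta'-\theta)}|G|_{\theta'}.\]
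Here $C$ is independent of $m$. If $W$ and $G$ are defined over $L$, then so is $G^{(m)}$.
\item We have $|dG|_\theta\leq p^C|G|_\theta$, and $|G-G(A)|_\theta\leq p^C|dG|_{\theta'}$ for $A\in Y_\theta(\C_p)$.
\item The form $\omega$ has a class $[\omega]\in H$ with $\|[\omega]\|\leq p^C|\omega|_{\theta'}$. The class vanishes if and only if $\omega$ is exact on $Y_\theta$. Every $\xi\in H$ is the class of a form $\omega$ on $W$ with $|\omega|_\epsilon\leq p^C\|\xi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $G$ by zero to $x^{-1}(Z_{\theta'})$ and write $G=\sum_jG_j(x)y^j$. The $G_j$ are the traces of $G$ against the dual basis of $(y^j)$. By (F2) they are bounded by $p^C|G|_{\theta'}$. The same bound holds for each term $ax^i$ or $a(x-\alpha)^{-i}$ of their Mittag-Leffler expansions. Discard the terms with $i>m$. The resulting estimate holds on all of $x^{-1}(Z_\theta)$.

(2) Choose a coordinate $s_i$ on each annulus of $W$, with $v(s_i)>0$ tending to $0$ at $w$. The Shilov boundary of $Y_\theta$ has one point $w_i(\theta)$ on each annulus. We have $|\kappa(w_i(\theta))|\leq C$. Indeed, apply Lemma~\ref{profile} to a moderate point $A$; then $\mu_A(r')=1$ for $r'\geq C$, by (F2). So at these boundary points we may measure forms against $ds_i/s_i$ instead of $dx$. This gives the first inequality.

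Write $\omega=\sum_{j\in\Z}a_{ij}s_i^{-j}\,ds_i/s_i$. For $j\geq1$ we obtain
\begin{equation}\label{principal}
\big|a_{ij}s_i^{-j}/j\big|_{w_i(\theta)}\leq j\,p^{C-j(\theta'-\theta)/d}\,|\omega|_{\theta'}.
\end{equation}
The right side is at most $p^C|\omega|_{\theta'}$ and tends to zero. Taking $\omega=dG$ bounds the terms of the principal parts of $G$.

Subtract a constant so that $G$ vanishes at a point of an attached disc. If $G\neq0$, its normalized reduction at $w$ has a zero. It therefore has a pole, necessarily in the direction of an annulus. So $|G|_w$ is the absolute value of a coefficient of a principal part. The coefficients of the non-negative powers of each $s_i$ are at most $|G|_w$. The second inequality follows.

(3) Glue the discs $\{v(s_i)>0\}$ to $W$. This gives a complete curve of good reduction, with special fibre $C_w$. Let $c_i$ be the centres of the discs, and put $j_0=2g(C_w)+1$. For $j\geq j_0$, Riemann--Roch on the smooth model gives a function $e_{ij}$ with $|e_{ij}|_w\leq1$ and no pole outside $c_i$, such that $e_{ij}-s_i^{-j}$ has a pole of order less than $j_0$.

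By \eqref{principal}, the series $G=-\sum_{i}\sum_{j\geq j_0}a_{ij}e_{ij}/j$ converges on $Y_\theta$, with norm at most $p^C|\omega|_{\theta'}$. The form $\omega-dG$ extends to a meromorphic form with poles of order at most $j_0$ at the $c_i$. On the space of such forms, $|\cdot|_\theta$ and $|\cdot|_\epsilon$ both agree up to a factor $p^C$ with the norm given by the smooth model. Such a form is exact on $Y_\theta$ if and only if it has a meromorphic primitive. So $H$ is the quotient of this space by its exact forms, and we give it the quotient norm.
\end{proof}

We compute norms by evaluation. The functions in $\cF_m+(d\cF_m)/dx$ have no pole on $W$, and the non-zero ones have at most $Cm$ zeros. Let $\upsilon$ run over the roots of unity of some order greater than $Cm$ and prime to $p$. The \defi{test points} are the conjugates of the points above
\[x=p^{-\theta}\upsilon,\qquad x=\alpha+p^{\lambda+\theta}\upsilon\quad(q(\alpha)=0).\]
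At each $w_i(\theta)$ they occupy more than $Cm$ attached discs, and a given non-zero function has no zero in one of them. Its norm $|\cdot|_\theta$ is therefore its maximum over the test points in $W$. Bounds on such norms are conditions of type (F3).

\begin{lem}\label{connect}
One can decide in polynomial time whether two algebraic points $A,B$ above $Z_{\epsilon/2}$ lie in the same $W$.
\end{lem}

\begin{proof}
Work over $L(A,B)$. Let $C_0$ be the constant in Lemma~\ref{estimates}(2) for $(\theta,\theta')=(\epsilon/2,3\epsilon/4)$. Ask for $G\in\cF_m$ with $|G(A)-G(B)-1|\leq p^{-1}$ and with $|dG/dx|\leq p^{-C_0-1}$ at all test points for $\theta'$. If the points lie in the same $W$, there is no such $G$. Otherwise, approximate the indicator function of the component of $A$ as in Lemma~\ref{estimates}(1). This gives a solution with $m$ moderate.
\end{proof}

\subsection{Pole Reduction}
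Assume now that $W$ is defined over $L$.

\begin{lem}\label{basis}
One can compute in polynomial time moderate forms $\nu_1,\dots,\nu_b\in\cF_{m_0}dx$ whose classes are a basis of $H$, and such that the coordinates of any $\xi\in H$ are at most $p^C\|\xi\|$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the $\cO_{\C_p}$-span of the classes of the monomial forms in $\cF_{m_0}dx$, and let $H^\circ$ be the unit ball. Lemma~\ref{estimates}(1) and (3) give $H^\circ\subset p^{-C}\Lambda+pH^\circ$ for a moderate $m_0$. Iterating gives $H^\circ\subset p^{-C}\Lambda$. Choose a moderate $C_1$ such that $|\omega|_{\epsilon/4}\leq p^{-C_1}$ implies $[\omega]\in p\Lambda$.

Start with the list of all these monomial forms. Delete a member $\nu$ whenever there are $G\in\cF_m$ and an $\cO_L$-combination $\nu'$ of the other members with $|\nu-\nu'-dG|_{\epsilon/4}\leq p^{-C_1}$. By Nakayama's lemma, the list still generates $\Lambda$.

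The space of linear relations among the classes is Galois-stable, so it is defined over $L$. If it is non-zero, then one class is an $\cO_L$-combination of the others. By Lemma~\ref{estimates}, a deletion is then possible with $m$ moderate. So the process ends with a basis of $\Lambda$.
\end{proof}

Fix such a basis and a moderate point $O\in Y_{\epsilon/4}$. In the next statement $n$ and $C_\Omega$ count, in unary, towards the size. The dimension of $R$ does not.

\begin{prop}\label{reduction}
Let $\Omega$ be an $I$-valued form on $Y_\epsilon$, defined over $L$, with $|\Omega|_\epsilon\leq p^{C_\Omega}$. There are unique $\rho_i\in I$ and a unique analytic $G\colon Y_{3\epsilon/4}\to1+I$, all defined over $L$, such that
\[dG=G\Omega-\Omega'G,\qquad\Omega'=\sum_i\rho_i\nu_i,\qquad\Tr_{L(O)/L}(G(O)-1)=0.\]
They are bounded by $p^C$, and they are compatible with homomorphisms of $L$-algebras.

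Suppose that $\Omega/dx$ can be evaluated at algebraic points to precision $N+C$. Then the $\rho_i$, and $G$ on $Y_{\epsilon/4}$, can be computed to precision $N$. The time and the number of evaluations are polynomial in $p$, the size, $N$ and $\dim R$.
\end{prop}

We call $\Omega'$ the \defi{normal form} of $\Omega$.

\begin{proof}
In degree $k$ the equation is
\begin{equation}\label{degreek}
dG_k+\sum_i\rho_{i,k}\nu_i=\Omega_k+\sum_{0<j<k}\big(G_j\Omega_{k-j}-\Omega'_jG_{k-j}\big).
\end{equation}
The class of the right side determines the $\rho_{i,k}$. The trace condition then determines $G_k$. Shrink $\theta$ by $\epsilon/4n$ at each step. Lemmas~\ref{estimates} and~\ref{basis} give, by induction, the bound $p^{(2k-1)C}$ in degree $k$, with one constant $C$. Compatibility with homomorphisms follows from uniqueness.

For the computation, put $\theta_k=\epsilon/2-(k-1)\epsilon/4n$. Suppose that the right side of \eqref{degreek} is known to precision $N_k$ at the points of $Y_{\theta_k}$. Use (F3) to find $\hat G_k$, with entries in $\cF_m$, and constants $\hat\rho_{i,k}$ which satisfy the trace condition, and \eqref{degreek} at the test points for $\theta_k$, to precision $N_k$.

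For some $m\geq m_0$ of size at most $C(N_k+1)$, the pair $(G_k^{(m)},\rho_{i,k})$ is such a solution, by Lemma~\ref{estimates}. The difference of two solutions gives a form in $\cF_mdx+d\cF_m$ that is at most $p^{-N_k}$ at the test points, hence on $Y_{\theta_k}$. Lemma~\ref{estimates}(3) and Lemma~\ref{basis} bound the error in $\hat\rho_{i,k}$ by $p^{C-N_k}$. Lemma~\ref{estimates}(2) and the trace condition then give the same bound for the error in $\hat G_k$ on $Y_{\theta_{k+1}}$. So each degree loses at most $C$ digits.
\end{proof}

\begin{cor}\label{annuli}
Consider an open disc or annulus in the $x$-line, free of zeros of $h$, whose preimage is a disjoint union of discs or of annuli respectively. Let $\cA$ be a component of the preimage of a moderate closed subdisc or concentric closed subannulus. Let $\Omega$ be an algebraic form on $X$, and let $L$ be a field of definition of these data.

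Then membership in $\cA$ can be decided in polynomial time. There is a function $S_\cA(\Omega)\colon\cA(\bar L)\to1+I$ such that
\[T_\Omega(A,B)=S_\cA(\Omega)(A)^{-1}\,S_\cA(\Omega)(B).\]
It is compatible with $\Gal(\bar L/L)$ and with homomorphisms of $L$-algebras. At moderate points it is bounded by $p^C$, and it can be evaluated with the cost and loss of precision of Proposition~\ref{reduction}.
\end{cor}

\begin{proof}
After an affine change of $x$, the closed disc or annulus is $Z_0$, with $q=1$ or $q=x$. By Proposition~\ref{pieces}(2), the data are standard for a small moderate $\epsilon$. Lemma~\ref{connect} decides membership.

For a disc we have $H=0$, and we take $S_\cA=G$. For an annulus, use the basis $dx/x$. It has the property in Lemma~\ref{basis}, because the coordinate of a class is its residue divided by a non-zero integer of absolute value at most $d$. Take $S_\cA=\exp(\rho\Log x)\,G$, and apply \eqref{gauge}.

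Rescaling $x$ may require an extension $L'$ of $L$. This changes neither $dx/x$ nor $\cA$. In that case we take the trace from $L'(O)$ down to $L$, solve for approximations defined over $L$, and use the unscaled coordinate in $\Log x$. Then $S_\cA$ is defined over $L$.
\end{proof}

\subsection{Passing to Curves of Good Reduction}\label{good}
To lift Frobenius at a point $w$, we need a field over which $w$ has multiplicity one. We begin with a uniform version of Tate's estimate.

\begin{lem}\label{tate}
Let $E/\Q_p$ be the Galois closure of finitely many finite extensions, each of ramification index at most $e$. Then the different of $E(\mu_{p^k})/\Q_p(\mu_{p^k})$ has valuation at most $2e^3p^{1-k}$.
\end{lem}

\begin{proof}
We use \cite[Chapters~III and IV]{Ser}. Let $G$ be the inertia group of $E/\Q_p$. Put $i(\sigma)=v(\sigma\varpi-\varpi)$ for a uniformizer $\varpi$ of $E$. The largest upper index $u$ with $\sigma\in G^u$ satisfies
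\[u+1=\sum_{\sigma'\in G}\min(i(\sigma),i(\sigma')).\]
Let $E_1$ be one of the given fields, let $G'\subset G$ be the subgroup fixing it, and let $\sigma\notin G'$. By transitivity of differents, $\sum_{\sigma'\notin G'}i(\sigma')=v(\fD_{E_1/\Q_p})$. For $\sigma'\in G'$, the minimum above is at most $i(\sigma\sigma')$, and $\sigma\sigma'\notin G'$. Thus
\[u+1\leq2v(\fD_{E_1/\Q_p})\leq2+2\lfloor\log_pe\rfloor.\]
Since $G^u$ is normal in $\Gal(E/\Q_p)$, it is trivial for $u>u_0=1+2\lfloor\log_pe\rfloor$.

The different of a Galois extension of $\Q_p$ has valuation $\int_{-1}^\infty(1-1/|G^u|)\,du$. The integrands for $E(\mu_{p^k})$ and $\Q_p(\mu_{p^k})$ agree for $u>u_0$. For $u\leq u_0$ they differ by at most $p^{u_0-k}$. So the relative different has valuation at most $(u_0+1)p^{u_0-k}\leq2e^3p^{1-k}$.
\end{proof}

Let $w$ lie above the Gauss point. Call a point $O$ \defi{good} if $x(O)\in\cO_{K^\nr}$, the residue disc of $x(O)$ contains no zero of $M$, and the component $D_O$ of its preimage that contains $O$ is attached at $w$. All but finitely many directions at $w$ contain a good point.

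\begin{prop}\label{split}
There is a moderate power $p^k$ with the following property. Let $O$ be a moderate good point, and put $L=K(O,\mu_{p^k})$. Then one can compute in polynomial time generators $t,z$ of $L(X)$ such that:
\begin{enumerate}
\item $w$ is the only point above the Gauss point of the $t$-line;
\item the equation $F_0(t,z)$ has coefficients in $\cO_L$ and is monic in $z$, of degree equal to its total degree;
\item $\tilde F_0$ is absolutely irreducible and separable in $z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the action of inertia.} For every good $O'$ we have $v(\chi_{ij}(O'))=v_w(\chi_{ij})$, because $\chi_{ij}$ is invertible on $D_{O'}$. So $\mu_{O'}=\mu_O$. By (F2), this function is constant on an interval $(0,d\delta)$ with $\delta>0$ moderate. There are two consequences.

First, let $s$ identify $D_{O'}$ with the open unit disc, with $s(O')=0$. The Newton polygon of $x-x(O')$ shows that all its zeros in $D_{O'}$ satisfy $v(s)\geq\delta$.

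Second, $\tilde x\colon C_w\to\PP^1$ has the same ramification index in all good directions. This index must be the inseparable degree, so the separable part of $\tilde x$ is \'etale there. The inertia group of $L$ fixes $O$, hence $w$. It acts on $C_w$ by automorphisms over $\PP^1$ that fix a good direction. Therefore it acts trivially on $C_w$.

So the inertia group of $L$ preserves every $D_{O'}$. As it fixes $x(O')$, it moves $O'$ only within $\{v(s)\geq\delta\}$.

\emph{Step 2: a coordinate over a large field.} Choose good points $O_0,\dots,O_{g+1}$ in distinct directions. By Riemann--Roch there is a non-constant function $f$, defined over the field they generate, with $f(O_0)=0$ and with poles bounded by $O_1+\dots+O_{g+1}$. Divide it by its value at one more general good point, so that $v_w(f)=0$. By the maximum principle, $|f|\leq1$ outside $D_{O_1},\dots,D_{O_{g+1}}$. Hence $\tilde f$ has only simple poles. It is non-constant, since it vanishes in the direction of $O_0$. So $\tilde f$ is separable. For all but finitely many good discs $D_{O'}$, the function $s=f-f(O')$ therefore identifies $D_{O'}$ with the open unit disc.

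\emph{Step 3: descent.} Fix such an $O'$. Let $e$ be $d$ times the ramification index of $K$. Every good point generates over $K$ a field of absolute ramification index at most $e$. Let $E$ be the Galois closure over $\Q_p$ of the fields of the good points used so far. Choose $k$ minimal with $\eta:=2e^3p^{1-k}<\delta/3$. Then $p^k$ is moderate and independent of $O'$. By Lemma~\ref{tate}, the different of $EL^\nr/L^\nr$ has valuation at most $\eta$.

Let $\alpha_1=1,\alpha_2,\dots$ be an integral basis of this extension. Its dual basis $(\beta_j)$ satisfies $v(\beta_j)\geq-\eta$ and $\Tr\beta_1=1$. We have $f=\sum\beta_j\Tr(\alpha_jf)$. By Step 1, the functions $\Tr(\alpha_jf)\in L^\nr(X)$ are bounded by $1$ on $D_{O'}$. One of them, say $f_1$, has
\[\theta:=v\Big(\frac{df_1}{ds}(O')\Big)\leq\eta.\]
Put $c=f_1(O')$. Then $f_1$ maps the inertia-stable disc $\{v(s)>\theta\}$ isomorphically onto $\{v(\su-c)>2\theta\}$.

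By Step 1, $v(\sigma c-c)\geq\delta$ for every $\sigma$ in the inertia group of $L$. So $c'=\Tr(\beta_1c)\in L^\nr$ satisfies $v(c'-c)\geq\delta-\eta>2\theta$. The unique point of that disc with $f_1=c'$ is defined over $L^\nr$. Thus infinitely many discs attached at $w$ contain $L^\nr$-points. Evaluating a function in such a disc that is free of its zeros and poles, we obtain
\[v_w(L(X)^\times)=v(L^\times).\]
The field $E$ is needed only for this proof.

\emph{Step 4: the equation.} By contraction \cite[Section~6.7]{BLR}, there is a normal projective model of $\bar X_L$ whose special fibre has $w$ as its only component. The fibre is reduced by Step 3. It is geometrically irreducible because $\Gal(\bar L/L)$ fixes $w$. It has arithmetic genus $g$. It is smooth at $\tilde O$ because the formal fibre there is the disc $D_O$ \cite[Proposition~2.2]{BL}. By cohomology and base change, for $j\geq2g-1$ the lattice
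\[\Lambda_j=\{u\in H^0(\bar X_L,jO):v_w(u)\geq0\}\]
surjects onto the space of sections of $j\tilde O$ on the special fibre. So for $j\geq2g+1$, any element generating $\Lambda_j/\Lambda_{j-1}$ has a pole of exact order $j$, both on $\bar X$ and on $C_w$.

Choose $d_0\in\{2g+2,2g+3\}$ prime to $p$. Let $t$ and $z$ be such elements for $j=d_0$ and $j=d_0-1$. Their degrees are coprime, so they generate the function field, and their reductions generate that of $C_w$. Since $\deg\tilde t=\deg t=d_0$ is prime to $p$, the characteristic polynomial of $z$ over $L[t]$ satisfies (1)--(3).

It remains to compute $\Lambda_j$. Choose $j+1$ moderate integral values of $x$ in distinct residue discs, avoiding those of $x(O)$ and of the zeros of $M$. A function $u\in H^0(\bar X_L,jO)$ lies in $\Lambda_j$ if and only if it is integral on the fibres above these values. Necessity follows from the maximum principle outside $D_O$. Sufficiency holds because $u\neq0$ has no zero in one of the corresponding discs at $w$.

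An element of $\Lambda_j$ is bounded by $1$ at all points above the Gauss point. So its coefficients in the basis $(y^i)$ have Gauss norm at most $p^C$. Its coordinates in a moderate basis of $H^0(\bar X_L,jO)$ are then at most $p^C$ too. Hence (F3) gives moderate $t$ and $z$.
\end{proof}

\subsection{Integration Across a Vertex}
Let $\Omega$ be the matrix of forms attached to the input. Let $\zeta=\zeta_{\alpha,r}=\zeta_{\beta,r}$, with $\alpha,\beta$ algebraic and $r\in\Q$. Consider points $A,B$ with
\[x(A)=\alpha+p^{r\pm\delta},\qquad x(B)=\beta+p^{r\pm\delta},\]
the signs being independent. For small $\delta>0$, Proposition~\ref{pieces} shows that each of them lies in a thin annulus with one end at a point above $\zeta$. We say that it \defi{belongs} to that point.

\begin{thm}\label{vertex}
There is a moderate $\delta_0>0$ such that the following holds for moderate $0<\delta\leq\delta_0$. One can decide in polynomial time whether $A$ and $B$ belong to the same point $w$. If they do, the transport from $A$ to $B$ through $w$ has norm at most $p^{C\fn^2}$. It can be computed to precision $N$ in time polynomial in $p$, the size, $N$ and $\fn$.
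\end{thm}

The proof takes up this subsection and the next.

Extend $K$ and change $x$ so that $\zeta$ is the Gauss point and $\alpha,\beta\in K$. Choose $q$ whose reduction vanishes at $\tilde\alpha$, $\tilde\beta$ and the reductions of the integral zeros of $M$. With $\lambda=0$ and a small moderate $\epsilon$, these data are standard by Proposition~\ref{pieces}. Lemma~\ref{connect} proves the first assertion. It also finds a moderate good point for $w$. Let $L,t,z,F_0$ be given by Proposition~\ref{split}, and let $\pi$ be a uniformizer of $L$.

\subsubsection*{Frobenius lifts}
The residue field of $L$ may be exponentially large, so we factor its Frobenius into steps of degree $p$. Let $F_j$ be a moderate lift of the $j$-th Frobenius twist of $\tilde F_0$, of the same shape as $F_0$. It defines a curve $X_j$.

Let $\tilde q_0$ be the squarefree polynomial vanishing at the reductions of the integral zeros of $\disc_zF_0$ and of the integral values of $t$ on $\bar X\setminus X$. Let $q_j$ be a moderate monic lift of its $j$-th twist. Choose $F_j$ and $q_j$ periodic in $j$, with period the residue degree of $L$.

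Above a residue disc on which $q_j$ is a unit, the cover $X_j$ splits by Hensel's lemma. By Proposition~\ref{pieces}(2) and (F2), there is a moderate $\epsilon<v(\pi)$ such that the data $(F_j,q_j,\lambda=0)$ are standard, even with $p\epsilon$ in place of $\epsilon$. There is a single component $W_j$, since $\tilde F_j$ is absolutely irreducible. We may assume that $W_0\subset X^\an$.

On the preimage of $Z_\theta$, for $\theta\leq v(\pi)/C$, we have
\[v\big(F_{j+1}(t^p,z^p)\big)\geq v(\pi)-C\theta,\qquad v\big((\partial_zF_{j+1})(t^p,z^p)\big)\leq C\theta.\]
Indeed, $v(t),v(z)\geq-\theta$; the two polynomials are congruent modulo $\pi$ to $F_j^p$ and $(\partial_zF_j)^p$; and $v(\disc_zF_j)\leq C\theta$. After shrinking $\epsilon$ moderately, Newton's method gives on $W_j$ a unique root $z'$ of $F_{j+1}(t^p,\cdot)$ with $v(z'-z^p)>v(\pi)/2$.

The map $\phi_j=(t^p,z')$ lifts Frobenius. It sends $W_j$ into the larger version of $W_{j+1}$ defined by $p\epsilon$. It can be evaluated at an algebraic point in polynomial time.

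\subsubsection*{The endpoints}
Put $\theta_0=\epsilon/4p$. The functions $t$ and $q_0(t)$ are moderate, and are units at $w$. By (F2), they have no zeros or poles in the thin annuli containing $A$ and $B$, if $\delta_0$ is small enough. Their slopes there are moderate. So a moderate $\delta_0$ ensures that these annuli lie in the part $Y_{\theta_0}$ of $W_0$.

Replace $L$ by its maximal unramified extension in $L(A,B)$, and let $p^f$ be the size of its residue field. The directions of $A$ and $B$ are now rational, and so are their images under the Frobenius maps. Identify the indices $f$ and $0$.

Consider the $j$-th image of the direction of $A$. Let $\alpha_j\in\cO_L$ be a moderate lift of its $\tilde t$-coordinate, if that is finite. Let $\cA_j$ be the component in this direction of the preimage of
\[\{v(t-\alpha_j)\geq\theta_1\},\qquad\{\theta_1\leq v(t-\alpha_j)\leq p\theta_0\},\qquad\text{or}\qquad\{\theta_1\leq-v(t)\leq p\theta_0\},\]
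according as the direction is a disc of $W_j$, a finite end, or the end at infinity. Here $0<\theta_1\leq\theta_0$ is moderate and is chosen so that $A\in\cA_0$.

A point $A_j\in\cA_j$ with $t=\alpha_j+p^{\theta_0}$, or $t=p^{-\theta_0}$ in the last case, satisfies $\phi_j(A_j)\in\cA_{j+1}$. So the $\cA_j$ and such points $A_j$ can be found one after another by Corollary~\ref{annuli}. They are all moderate, the $\cA_j$ are defined over $L$, and $\cA_f=\cA_0$. Define $\cB_j$ in the same way.

\subsubsection*{One Frobenius step}
Fix bases $(\nu_{j,i})$ as in Lemma~\ref{basis}. For a normal form $\Omega$ on $W_j$, put
\[\Pi_j(\Omega)=S_{\cA_j}(\Omega)(A')\;T_\Omega(A',B')\;S_{\cB_j}(\Omega)(B')^{-1}.\]
This is independent of $A'\in\cA_j$ and $B'\in\cB_j$, so it is defined over $L$. The input form is bounded by $p^C$ on $Y_\epsilon\subset W_0$, by (F2). By Proposition~\ref{reduction}, \eqref{gauge} and Corollary~\ref{annuli}, it suffices to compute $\Pi_0$ of its normal form.

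Let $\Omega$ be a normal form on $W_{j+1}$. Proposition~\ref{reduction} applied to $\phi_j^*\Omega$ gives a normal form $\Omega'$ on $W_j$ and a function $G$. Put
\[\sa=S_{\cA_{j+1}}(\Omega)(\phi_jA_j)\;G(A_j)^{-1}\;S_{\cA_j}(\Omega')(A_j)^{-1},\]
and define $\sbb$ in the same way from $\cB_j$. By \eqref{gauge} and functoriality, $\sa$ and $\sbb$ do not depend on the chosen points. Hence they are defined over $L$. For the same reasons,
\begin{equation}\label{step}
\Pi_{j+1}(\Omega)=\sa\,\Pi_j(\Omega')\,\sbb^{-1}.
\end{equation}
The \defi{step} $\Omega\mapsto(\Omega',\sa,\sbb)$ is compatible with homomorphisms of algebras. For matrices it takes polynomial time.

\subsection{Error Bounds}
To solve the recursion \eqref{step} we use the universal connection. Its rank can be exponential in $n$, so it appears only in the analysis.

Let $R^{(j)}$ be the truncated free algebra on $e_1,\dots,e_b$, and let $\Omega^{(j)}=\sum e_i\nu_{j,i}$. Apply the step to $\Omega^{(j+1)}$. The resulting normal form is $\Phi_j(\Omega^{(j)})$ for a homomorphism $\Phi_j\colon R^{(j)}\to R^{(j+1)}$. Put
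\[\Psi_j(\gamma)=\sa\,\Phi_j(\gamma)\,\sbb^{-1},\qquad\Psi=\Psi_{f-1}\circ\dots\circ\Psi_0.\]
Then $\Psi$ is a linear operator on $R^{(0)}$ of norm at most $p^C$. By \eqref{step} it fixes $\Pi=\Pi_0(\Omega^{(0)})$.

Let $I$ be the augmentation ideal of $R^{(0)}$. The operator $\Psi$ preserves the powers of $I$. It acts on $I^k/I^{k+1}$ as $\varphi^{\otimes k}$, where $\varphi$ is the transpose of the $p^f$-Frobenius on $H^1_{\mathrm{dR}}(W_0)$. This space is the Monsky--Washnitzer cohomology of an affine open subset of $C_w$. So $\varphi$ has characteristic polynomial in $\Z[\su]$. Its eigenvalues are those on $H^1(C_w)$, where it is semisimple, together with $p^f$ times roots of unity.

Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues that are $p$-adic units. Their number is the $p$-rank of $C_w$, so $r\leq r_p$. Put
\[\Theta_k(\su)=\prod_{i_1\leq\dots\leq i_k}(\su-\lambda_{i_1}\cdots\lambda_{i_k})\in\Z_p[\su],\qquad\Xi_m(\su)=\prod_{k=1}^n\su^{bm}\,\Theta_k(\su).\]

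\begin{lem}\label{average}
We have $\deg\Xi_m\leq nbm+\fn$ and $v(\Xi_m(1))\leq C\fn^2$. Moreover,
\[|\Xi_m(\Psi)(1)|\leq p^C,\qquad|\Xi_m(1)\,\Pi-\Xi_m(\Psi)(1)|\leq p^{C-m},\]
with $C$ independent of $m$.
\end{lem}

\begin{proof}
The $\Theta_k$ have $\binom{n+r}{n}-1\leq\fn$ roots in all. A root $\lambda$ of $\Theta_k$ is an algebraic integer of degree at most $(2g)^{\min(n,r)}\leq\fn$. Its complex conjugates have absolute value $p^{fk/2}$. So $1-\lambda\neq0$, and taking its norm gives $v(1-\lambda)\leq\fn(nf+1)$. This proves the first two bounds.

By the Cayley--Hamilton theorem, all elements of $\Z_p[\varphi]$ have norm at most $p^C$. Write $\Psi$ as the sum of its degree-preserving part and a part that raises degrees. In the expansion of a power of $\Psi$, the second part occurs at most $n$ times in each non-zero term. Hence all elements of $\Z_p[\Psi]$ have norm at most $p^C$.

By Hensel's lemma, the projector $\mathrm{pr}$ onto the non-unit part of $\varphi$ lies in $\Z_p[\varphi]$, and $\varphi^b\,\mathrm{pr}\in p\Z_p[\varphi]$. By semisimplicity, $\Theta_k(\varphi^{\otimes k})$ kills the $k$-th tensor power of the unit part. So the degree $k$ diagonal block of $J_k=\Psi^{bm}\Theta_k(\Psi)$ lies in $p^m\Z_p[\varphi]^{\otimes k}$.

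Thus $J_k$ is within $p^{C-m}$ of an operator that maps $I^k$ into $I^{k+1}$. It follows that $\Xi_m(\Psi)=J_n\cdots J_1$ has norm at most $p^{C-m}$ on $I$. Apply this to $\Pi-1\in I$, and use $\Psi\Pi=\Pi$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{vertex}]
The normal form of the input is $\rho(\Omega^{(0)})$, where $\rho$ is a homomorphism from $R^{(0)}$ to matrices, of norm at most $p^C$. We need $\rho(\Pi)$. Lemma~\ref{average} bounds it by $p^{C\fn^2}$. Write $\Xi_m=\sum\xi_i\su^i$, with $m=N+C\fn^2$. The same lemma gives
\begin{equation}\label{formula}
\rho(\Pi)\equiv\frac1{\Xi_m(1)}\sum_i\xi_i\,\rho(\Psi^i(1))\pmod{p^N}.
\end{equation}

The matrix $\varphi$ is obtained from $f$ steps applied to the free algebra truncated above degree $1$. Hensel's lemma gives the unit factor of its characteristic polynomial. Then $\Theta_k$ is the characteristic polynomial of the $k$-th symmetric power of the companion matrix of that factor. This gives the $\xi_i$ to any required precision.

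Start from $\rho(\Omega^{(0)})$, regarded on $W_f$, and apply the step repeatedly. Let $\sa_1,\sbb_1,\sa_2,\sbb_2,\dots$ be the matrices produced. Compatibility with homomorphisms gives
\[\rho(\Psi^i(1))=\sa_1\cdots\sa_{if}\,(\sbb_1\cdots\sbb_{if})^{-1}.\]
So \eqref{formula} needs $f\deg\Xi_m$ steps, all on matrices of size $n+1$ over $L$.

The coefficients of the $j$-th normal form are values of $\rho$ composed with $j$ of the maps $\Phi_\bullet$. They are therefore at most $p^{C(j+1)}$. By Proposition~\ref{reduction} and Corollary~\ref{annuli}, the $j$-th step loses a number of digits that is polynomial in $C$ and $j$, and independent of the working precision. These losses add. So a working precision polynomial in $C$, $N$ and $\fn$ suffices.
\end{proof}

\section{The Algorithm}

Let $\Omega$ be the matrix with $\omega_1,\dots,\omega_n$ just above the diagonal. Points and tuples of points are listed up to conjugacy over $K$.

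\medskip
\noindent\textbf{Algorithm 1: Computing iterated Vologodsky integrals.}

\noindent\textbf{Input:} $(F,h)$, the forms $\omega_i$, the points $P,Q$, the value $\Log p$, and $N$.

\noindent\textbf{Output:} $\Vint_P^Q\omega_1\cdots\omega_n$ modulo $p^N$.
\begin{enumerate}
\item Compute $\cV_0$ and $\cR$ as in Corollary~\ref{tree}. Fix a moderate $\delta>0$, small enough for Theorem~\ref{vertex} and less than half of every edge length of the tree.
\item For each edge $\{r_1<v(x-\alpha)<r_2\}$ of the tree, and each pair $A,B\in\cR$ retracting to points above $\zeta_{\alpha,r_1}$ and $\zeta_{\alpha,r_2}$, do the following.
\begin{enumerate}
\item Find $A_1$ in the disc of $A$ with $x(A_1)=x(A)+p^{r_1+\delta}$. Find $B_1$ in the disc of $B$ with $x(B_1)=x(B)+p^{r_2+\delta}$.
\item Look for $A_2$ above $\alpha+p^{r_1+\delta}$ and $B_2$ above $\alpha+p^{r_2-\delta}$ that lie in one annulus and belong to the same vertices as $A_1$ and $B_1$ respectively. Such points exist if and only if $A\sim B$.
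\item If they exist, the length of the edge of $\Gamma$ is $r_2-r_1$ divided by the number of possible points $A_2$. Compute $T_{AB}$ as the product of the five transports
\[A\to A_1\to A_2\to B_2\to B_1\to B.\]
\end{enumerate}
\item Compute the numbers $n_A$ by testing which of the points $A_1$, $B_1$ belong to the same vertex.
\item Solve \eqref{laplace} for $k=1,\dots,n$, with $V_{A,k}$ defined over $K(A)$ and $V_{P,k}=0$.
\item Return the upper right entry of $V_Q$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
The output is correct by Theorem~\ref{comparison}. The solution of \eqref{harmonic} is Galois-equivariant because it is unique, so $V_A$ is indeed defined over $K(A)$.

Step (1) takes polynomial time. Steps (2) and (3) involve polynomially many tuples, each with a bounded number of moderate points. The tests and transports within a disc or an annulus are given by Corollary~\ref{annuli}. Those at a vertex are given by Theorem~\ref{vertex}. The number of possible $A_2$ is the degree of $x$ on the annulus, which justifies the formula for the length. A normalized trace brings the approximation of $T_{AB}$ down to $K(A,B)$, at a cost of $C$ digits. We have $|T_{AB}|\leq p^{C\fn^2}$.

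In Step (4), the sum over $B$ in \eqref{laplace} is a sum of traces from the fields $K(A,B)$ to $K(A)$. So in each degree we have a linear system over $K$ of moderate dimension. Over $\bar K$, its matrix is the Laplacian with the row and column of $P$ removed. This is an invertible rational matrix of moderate size. By Cramer's rule, its inverse has $p$-adic norm at most $p^C$.

Each term on the right side of \eqref{laplace} is, up to a rational factor of norm at most $p^C$, either $T_{AB,k}$ or a product of at least two factors of lower degree. Induction gives $|V_{A,k}|\leq p^{(2k-1)C\fn^2}$. Hence each degree loses at most $C\fn^2$ digits. It therefore suffices to compute the $T_{AB}$ to precision $N+C\fn^2$, and the total cost is $(p\,\fs\,N\,\fn)^{O(1)}$.

The algorithm need not be given $r_p$. It is the largest number of unit roots found at the vertices, and this can be computed before the working precision is fixed.
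\end{proof}

\begin{rem}
The proof uses only that $\Omega$ is strictly upper triangular. So the algorithm computes, within the same bound, the Vologodsky transport of any unipotent connection of rank $n+1$ given in triangular form.
\end{rem}

\end{document}
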